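# Convergence and breakdown of the AGK expansion in field theories with strong sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelis and Venugopalan wrote the multiplicity generating function $\mathcal F(z)$ of a theory with sources of order $1/g$ as the exponential of a series of cut diagrams, from which the AGK relations follow. They reduced its leading order to a classical boundary value problem. We determine when this description holds in $\phi^4$ theory. At tree level in 3+1 dimensions, there is a critical multiplicity of order $1/g^2$, which we bound from both sides. Below it the series converges, and above it the description fails for an open set of sources. In 1+1 dimensions, with a localized coupling, we prove both behaviours in the exact quantum theory. For the failing sources, $\mathcal F$ has at least $c/g^2$ zeros inside the unit disc, and the cut series diverges exponentially. We also solve the boundary value problem near $z=1$ by iterating retarded solutions, and obtain $\mathcal F$ and gap survival probabilities with relative error $O(g^2)$.

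## 1 Introduction

When two hadrons collide at very high energy, their fast partons act on the slow gluons as external currents. In the Color Glass Condensate (CGC), these currents are as large as the inverse coupling [1], and the number of produced particles is of order $1/g^2$. Gelis and Venugopalan [2,3] found two general properties of theories of this kind. First, the logarithm of the generating function $\mathcal F(z)=\sum_nP_nz^n$ is a sum of cut connected diagrams, which yields the Abramovsky–Gribov–Kancheli (AGK) relations [4]. Second, its leading order is given by two classical fields with boundary conditions at both early and late times.

Both statements are formal. Later work extended them to a generating functional [5] and expressed inclusive correlations through retarded fields [6]. A related boundary value problem, due to Son, has been solved numerically [7]. On the rigorous side, the classical limit of $\phi^4$ theory in two dimensions is known up to any power of $g$ [8]. That accuracy does not reach $\mathcal F(z)$, which is exponentially small for $z\ne1$. For mean-field Bose gases there are large deviation bounds that agree to Gaussian order [9]. To our knowledge, the convergence of the AGK series with strong sources has not been settled.

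We study it for the Lagrangian
$$\mathcal L=\tfrac12(\partial\phi)^2-\tfrac12m^2\phi^2-\frac{g^2}{4}\lambda(x)\phi^4+\frac1g\,j\phi ,\tag{1}$$
where $m>0$ and $j$ is real, smooth, compactly supported and independent of $g$. We use two versions of this theory.

* **Model I** has $d=3$ space dimensions, $\lambda=1$ and no cutoff. It is treated at tree level.
* **Model II** has $d=1$, a normal ordered interaction and no ultraviolet cutoff. The function $\lambda\ge0$ is bounded, nonzero, piecewise constant in time and compactly supported in the slab $0\le x^0\le T$. This model is treated as an exact quantum theory.

Section 2 relates the AGK series to the zeros of $\mathcal F$. Section 3 solves the classical problem, and section 4 proves that its solution describes the exact theory. The main results, on the threshold, are in section 5.

## 2 AGK relations and zeros

If $P_0\neq0$, let $b_r$ be the coefficient of $z^r$ in the Taylor series of $g^2\ln\mathcal F(z)$. In perturbation theory, $b_r/g^2$ is the sum of the connected vacuum diagrams with $r$ cut lines. The representation used in [2] is
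$$\ln\mathcal F(z)=\frac1{g^2}\sum_{r\ge1}b_r\,(z^r-1).\tag{2}$$
After a sum over the number of particles, it gives the AGK weight of $p$ cut and $q$ uncut subdiagrams,
$$\mathcal R_{p,q}=\frac{(-1)^q}{p!\,q!}\Big(\sum_r\frac{b_r}{g^2}\Big)^{p+q}.\tag{3}$$
The meaning of these formulas depends on the zeros of $\mathcal F$.

(a) Suppose that $\mathcal F$ has no zero in $|z|\le1$. Since $\sum_n P_n=1$, the Wiener–Lévy theorem gives $\sum_r|b_r|<\infty$. Eqs. (2) and (3) then hold with absolutely convergent sums.

(b) Suppose that $\mathcal F$ has a zero in $|z|\le\rho<1$. Then either $P_0=0$ and the $b_r$ do not exist, or $\limsup|b_r|^{1/r}\ge1/\rho$. In the second case the $b_r$ also change sign infinitely often. Otherwise Pringsheim's theorem would place a singularity of $\ln \mathcal F$ on $(0,1)$, where $\mathcal F>0$.

The $b_r/g^2$ are also known as combinants. Their oscillations, and the zeros of truncated generating functions, have been studied phenomenologically [10].

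## 3 Generating function at leading order

### 3.1 Retarded solutions with complex initial data

We write $u\cdot v=\int\frac{d^dp}{(2\pi)^d2E_p}u(p)v(p)$ and $\|u\|^2=\bar u\cdot u$, and call $\mathfrak h$ the corresponding Hilbert space. The field $\Phi=g\phi$ obeys $(\Box+m^2)\Phi+\lambda\Phi^3=j$. With $\Phi=u(x^0)\cdot e^{-ipx}+v(x^0)\cdot e^{ipx}$, this equation becomes
$$i\dot u=H_v,\qquad i\dot v=-H_u,\qquad H=\int d^dx\,\big(\tfrac14\lambda\Phi^4-j\Phi\big),\tag{4}$$
where subscripts denote derivatives. Real fields have $v=\bar u$.

Let $X=L^4(\Sigma)$, where $\Sigma$ is all of space-time in model I and the slab in model II. A free wave with amplitudes in $\mathfrak h$ belongs to $X$. A force $f\in L^{4/3}(\Sigma)$ produces a retarded field $\Delta_Rf\in X$, whose amplitudes are continuous in $\mathfrak h$ up to $x^0=\pm\infty$. These maps are bounded, by the Strichartz estimates [11] in model I and by the embedding $H^{1/2}(\mathbb R)\subset L^4(\mathbb R)$ in model II.

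Let $\Phi_R$ be the real solution that vanishes in the past. It belongs to $X$. In model II this follows from the energy estimate. In model I we also use the theorem of Morawetz and Strauss [12], which gives $\int dx^0\sup_{\boldsymbol x}\Phi_R^2<\infty$ for smooth, compactly supported data. We set
$$\alpha=u_R(+\infty),\qquad\text{so that}\qquad \langle n\rangle_{\rm LO}=\|\alpha\|^2/g^2 .$$

Now take the complex initial data $u(-\infty)=0$, $v(-\infty)=\eta$. The solution obeys
$$\Phi=\eta\cdot e^{ipx}+\Phi_0-\Delta_R(\lambda\Phi^3),\qquad \Phi_0=\Delta_Rj .\tag{5}$$
The linearized operator $1+3\Delta_R\lambda\Phi_R^2$ is invertible on $X$. To see this, cut time into finitely many intervals on which $\Phi_R$ has a small $L^4$ norm, and use a Neumann series on each in turn. By the implicit function theorem, $\Phi$ is holomorphic in small $\eta$ and in small variations of $\Phi_0\in X$ (compare [13]). We denote its final amplitudes by $U(\eta)=u(+\infty)$ and $V(\eta)=v(+\infty)$.

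For two fields with $(\Box+m^2)\Phi_{a,b}=f_{a,b}$, eq. (4) gives Green's identity,
$$\big[u_b\cdot v_a-u_a\cdot v_b\big]_{-\infty}^{t}=i\int_{x^0<t}(f_b\Phi_a-f_a\Phi_b).\tag{6}$$
The right side vanishes for two small fluctuations around the same solution. Around $\Phi_R$ we may take $\Phi_b=\Phi_a^*$, so the linearized evolution preserves $\|\delta v\|^2-\|\delta u\|^2$. This evolution can also be run backwards. It is therefore invertible, and its adjoint preserves the same form.

Let $A$ and $B$ be the derivatives of $V$ and $U$ at $\eta=0$. The two conservation laws give $A^\dagger A=1+B^\dagger B$ and $AA^\dagger\ge1$. Hence $A$ is invertible, and $K=BA^{-1}$ satisfies
$$k\equiv\|K\|\le(1-\|A\|^{-2})^{1/2}<1 .$$
The same argument applies at any intermediate time.

We can thus use $w=V(\eta)-\bar\alpha$ as a local coordinate. By eq. (6), $\partial U/\partial w$ is symmetric, so $U$ is a gradient:
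$$V=\bar\alpha+w,\qquad U=\alpha+\nabla S(w),\qquad S(w)=\tfrac12w\cdot Kw+\sum_{n\ge3}S_n(w).\tag{7}$$
Here $S_n$ is homogeneous of degree $n$. Eq. (5) shows that $S$ depends on the source only through $\Phi_0\in X$.

### 3.2 The boundary value problem

We give a particle of momentum $p$ the weight $z(p)$ and define $\mathcal F[z]=\langle\prod_iz(p_i)\rangle$. The boundary conditions of [2,5] for the two classical fields $\Phi_\pm$ are
$$u_+(-\infty)=v_-(-\infty)=0,\qquad u_-(+\infty)=z\,u_+(+\infty),\qquad v_+(+\infty)=z\,v_-(+\infty).\tag{8}$$
Both $\Phi_+$ and $\Phi_-^*$ are of the form (5), with initial data that we call $\eta_1$ and $\eta_2$. The conditions at late time say that $(\eta_1,\eta_2)$ is a fixed point of
$$\eta_1\mapsto\eta_1+A^{-1}\big[z\,\overline{U(\eta_2)}-V(\eta_1)\big],\qquad
\eta_2\mapsto\eta_2+A^{-1}\big[\bar z\,\overline{U(\eta_1)}-V(\eta_2)\big].\tag{9}$$
Use the norm $\max_i\|A\eta_i\|$. On a small ball of radius $\rho$, this map has Lipschitz constant at most $k\sup|z|+C\rho$. It moves the origin by $\|(1-z)\alpha\|$.

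Since $k<1$, there are $r_0>1$ and $\varepsilon>0$ with the following property. *If $\sup|z|\le r_0$ and $\|(1-z)\alpha\|\le\varepsilon$, the iteration (9) converges geometrically to the unique small solution of (8), and $\|\eta_i\|\le C\|(1-z)\alpha\|$.* The source may be arbitrarily strong. Each step requires two retarded solutions, and $A$ is computed once from retarded fluctuations.

Set $w=v_+(+\infty)-\bar\alpha$, $y=u_-(+\infty)-\alpha$ and $\bar S(y)=\overline{S(\bar y)}$. Eqs. (8) become
$$w=(z-1)\bar\alpha+z\nabla\bar S(y),\qquad y=(z-1)\alpha+z\nabla S(w).\tag{10}$$
On their solution we define
$$W[z]=\bar\alpha\cdot(z-1)\alpha+S(w)+\bar S(y)-\nabla S(w)\cdot z\nabla\bar S(y).\tag{11}$$
We have $W[1]=0$. Varying $z$ and using (10) gives $\delta W=u_+(+\infty)\cdot\delta z\,v_-(+\infty)$. Thus $W/g^2$ is the leading order of $\ln\mathcal F$ found in [2], with the integration over $z$ carried out.

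### 3.3 The scale of nonlinearity

Up to a factor $n!$, $S_n$ is the connected tree amplitude for emitting $n$ particles in the background $\Phi_R$. These amplitudes define the scale
$$R_*=\inf_{n\ge3,\ \|e\|=1}|S_n(e)|^{-1/(n-2)},\tag{12}$$
which is positive by Cauchy's estimates.

To bound it from above, expand the solution with $w=\zeta e$ as $\Phi_R+\zeta\Phi^{(1)}+\zeta^2\Phi^{(2)}+\cdots$. Both corrections have $u(-\infty)=0$, while $v^{(1)}(+\infty)=e$ and $v^{(2)}(+\infty)=0$. Apply eq. (6) to this pair. Its left side is $e\cdot u^{(2)}(+\infty)=3S_3(e)$, and we find
$$S_3(e)=-i\int\lambda\,\Phi_R\,(\Phi^{(1)})^3 .\tag{13}$$
Here $\Phi^{(1)}$ is the retarded fluctuation with $\eta=A^{-1}e$. A single retarded fluctuation therefore gives a bound, $R_*\le1/|S_3(e)|$.

*The scale $R_*$ is finite for generic sources of any strength.* Choose $e$ with $\lambda\,(e\cdot e^{ipx})^3\not\equiv0$ and replace $j$ by $\kappa j$. Then $S_3(e)$ is real analytic in $\kappa\in\mathbb R$, and its derivative at $\kappa=0$ is $-i\int\lambda\,(\Delta_Rj)\,(e\cdot e^{ipx})^3$. This linear functional of $j$ is nonzero, since $\Delta_Rj$ can be any real test function. For every $j$ outside its kernel, $R_*<\infty$ except possibly at a discrete set of values of $\kappa$.

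### 3.4 Varying the final amplitude

Eqs. (10) and (11) depend on the source only through the pair $(\Phi_0,\alpha)$, and the two entries can be varied independently.

Let $\varphi_\beta$ be a real free wave with amplitude $\beta$ and smooth, compactly supported Cauchy data. Such $\beta$ are dense in $\mathfrak h$. With a smooth step function $\theta$, add to $j$ the compactly supported pulse
$$(\Box+m^2)\big[\theta(x^0-t_0)\varphi_\beta\big].\tag{14}$$
It changes $\Phi_0$ by $\theta\varphi_\beta$, which tends to zero in $X$ as $t_0\to\infty$. In the same limit, $\alpha=i\int e^{ipx}(j-\lambda\Phi_R^3)$ is shifted by $\beta$. Hence, for any $\alpha'\in\mathfrak h$, the pair $(\Phi_0,\alpha')$ is a limit of pairs that come from actual sources.

## 4 Generating function in the exact theory

### 4.1 Statement

This section concerns model II. For the solution with initial data $\eta$, define
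$$K_\eta(t)=\frac{\partial u(t)}{\partial\eta}\Big(\frac{\partial v(t)}{\partial\eta}\Big)^{-1},\qquad c_\eta(t)=\exp\Big(-\frac i2\int_0^t dt'\,{\rm tr}\,H_{uu}K_\eta\Big).$$
Let $K_i$ and $c_i$ be their values at $t=T$ for the fixed point $\eta_i$ of (9). Let $\Lambda$ be an upper bound for $\|\alpha\|$ and for $\|u_R(t)\|$ on $[0,T]$.

*There are $\varepsilon>0$ and $C$, depending only on $m$, $\lambda$ and $\Lambda$, such that for $|z(p)|\le1$ and $\|(1-z)\alpha\|\le\varepsilon$,*
$$\mathcal F[z]=e^{W[z]/g^2}\big(\mathcal D[z]+O(g^2)\big),\qquad \mathcal D[z]=c_1\bar c_2\,{\det}\big(1-\bar K_2\,z\,K_1\,z\big)^{-1/2}.\tag{15}$$
*The error is uniform in $z$, and $1/C\le|\mathcal D|\le C$.*

The square root is defined by the series for ${\rm tr}\ln$. The proof applies Hepp's method [8] around a complex trajectory, with exponential weights in the particle number like those of [9]. The constants of sections 3.1 and 3.2 depend only on $\|\Phi_R\|_X\le C\Lambda$ and on $\|\alpha\|$, so they have the stated uniformity. We take $g\le1$.

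### 4.2 A trial state

The Hamiltonian in the interaction picture is $\hat H=g^{-2}{:}H(ga,ga^\dagger){:}$. We use the following standard facts [14]. Its kernels are square integrable. A Wick monomial $O$ of degree $n$ with such a kernel satisfies
$$\|(N+1)^{-l}\,O\,(N+1)^{l-n/2}\|\le C\,\|\text{kernel}\|,\qquad 0\le l\le n/2,\tag{16}$$
where $N$ is the number operator. For any positive coupling, the Schrödinger Hamiltonian without source is bounded below, and essentially self-adjoint on the common domain of its free and quartic parts.

Applying the lower bound with twice the coupling shows that this Hamiltonian dominates $mN/2$, up to a constant. The source term is thus an infinitesimally bounded perturbation, smooth in time. Kato's theorem gives a unitary evolution on each interval where $\lambda$ is constant in time. By (16) and density, Duhamel's formula holds for trial states in the domain of $N^2$.

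Let $(u,v)$ be the classical solution with small initial data $\eta$. We set
$$\psi_\eta=e^{\sigma/g^2}\,\Theta(u,v)\,\chi,\qquad \Theta(u,v)=e^{u\cdot a^\dagger/g}e^{-v\cdot a/g},\qquad \dot\sigma=-v\cdot\dot u-iH ,\tag{17}$$
with $\sigma=0$ and $\chi=|0\rangle$ at early times. Since $u$ vanishes initially, $\psi_\eta$ starts as the vacuum for every $\eta$. The operators $\Theta$ preserve the space of vectors with $\|e^{sN}\xi\|<\infty$ for all $s$, and the usual commutation rules hold on that space.

Conjugation by $\Theta$ shifts $a$ by $u/g$ and $a^\dagger$ by $v/g$. Also,
$$\Theta^{-1}\dot\Theta=(\dot u\cdot a^\dagger-\dot v\cdot a)/g+v\cdot\dot u/g^2 .$$
The terms of order $g^{-2}$ and $g^{-1}$ in the Schrödinger equation then cancel by (17) and (4), leaving
$$(i\partial_t-\hat H)\psi_\eta=e^{\sigma/g^2}\Theta\,(i\partial_t-L)\chi,\qquad L=L_2+gL_3+g^2L_4 .\tag{18}$$
Here $L_n$ is the normal ordered term of degree $n$ in the expansion of $H$ around $(u,v)$. It vanishes outside the slab, and it is not Hermitian in general.

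Let $\Pi$ project on $N\le M=\lfloor g^{-2}\rfloor$. We define $\chi$ by $i\dot\chi=\Pi L\Pi\chi$, an equation with a bounded generator.

### 4.3 Error estimate

On the range of $\Pi$, eq. (16) bounds the quadratic form of each monomial in $L$ by $C(N+1)$, uniformly in $g$. Conjugation by $e^{sN}$ multiplies a monomial by $e^{sl}$ with $|l|\le4$. Moreover, $L$ is Hermitian at $\eta=0$, and its kernels are Lipschitz in $\eta$. For $0\le s\le1$ and $\xi=\Pi\xi$ we therefore have
$$\big|{\rm Im}\langle\xi,e^{sN}Le^{-sN}\xi\rangle\big|\le C_1(s+\|\eta\|)\,\langle\xi,(N+1)\xi\rangle .$$

Write $\|\xi\|_s=\|e^{s(N+1)}\xi\|$, and let $s$ decrease according to $\dot s=-2C_1s$. As long as $s\ge\|\eta\|$, the last inequality shows that $\|\xi(t)\|_{s(t)}$ cannot increase under the evolution generated by $\Pi L\Pi$. With $\gamma=e^{-2C_1T}$, this gives
$$\|\xi(t)\|_{\gamma s}\le\|\xi(t')\|_s\qquad\text{for } 0\le t'\le t\le T,\quad \|\eta\|\le\gamma s .\tag{19}$$
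The same bound holds for the generator $\Pi L_2\Pi$. In particular, $\|\chi(t)\|_\gamma\le e$.

The defect in (18) is $(i\partial_t-L)\chi=-(1-\Pi)L\chi$. It involves only the components of $\chi$ with $N>M-4$, so its norm is at most $Cg^{-2}e^{-\gamma/g^2}$. It is supported on $N\le M+4$.

It remains to bound the operator that multiplies this defect. Varying (17) with respect to $\eta$ and using (4) gives
$$\delta\sigma(t)=-v(t)\cdot\delta u(t).\tag{20}$$
At $\eta=0$ we have ${\rm Re}\,\sigma=-\|u_R\|^2/2$, and $e^{\sigma/g^2}\Theta$ is unitary. For small $\eta$, the commutation rules write $e^{\sigma/g^2}\Theta(u,v)$ as this unitary operator, times a number $e^{O(\|\eta\|)/g^2}$, times $\Theta(u-u_R,v-\bar u_R)$.

On $N\le M+4$, the powers $(f\cdot a)^l$ and $(f\cdot a^\dagger)^l$ have norm at most $\|f\|^l(M+4+l)^{l/2}$. Summing the exponential series bounds $e^{\sigma/g^2}\Theta$ on this subspace by $Ce^{C\|\eta\|/g^2}$. For $\|\eta\|$ small enough, Duhamel's formula now compares $\psi_\eta$ with the exact final state $\psi$:
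$$\|\psi-\psi_\eta\|\le Ce^{-\gamma/2g^2}.\tag{21}$$

### 4.4 The exponent

We have $\mathcal F[z]=\langle\psi,\Gamma(z)\psi\rangle$, where $\Gamma(z)$ multiplies an $n$-particle wave function by $\prod_i z(p_i)$. Its norm is at most 1. Up to the error (21), we may replace the ket by $\psi_{\eta_1}$ and the bra by $\psi_{\eta_2}$. Commuting the exponentials gives, with all quantities at the final time,
$$\langle\psi_{\eta_2},\Gamma(z)\psi_{\eta_1}\rangle=e^{(\sigma_1+\bar\sigma_2+v_-\cdot zu_+)/g^2}\,\big\langle\chi_2,\;e^{(zu_+-u_-)\cdot a^\dagger/g}\,\Gamma(z)\,e^{(zv_--v_+)\cdot a/g}\chi_1\big\rangle .$$
The boundary conditions (8) remove both operator exponentials.

Integrating (20) gives $\sigma_1=\sigma|_{\eta=0}+S(w)-v_+\cdot\nabla S(w)$. Likewise, $\bar\sigma_2=\bar\sigma|_{\eta=0}+\bar S(y)-u_-\cdot\nabla\bar S(y)$. Inserting $u_+=\alpha+\nabla S$, $v_-=\bar\alpha+\nabla\bar S$ and eqs. (8), we find that the scalar exponent is $W[z]/g^2$. Thus
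$$\mathcal F[z]=e^{W[z]/g^2}\langle\chi_2,\Gamma(z)\chi_1\rangle+O(e^{-\gamma/2g^2}).\tag{22}$$
We choose $\varepsilon$ so small that $|W|\le\gamma/4$. The remainder is then exponentially small relative to $e^{W/g^2}$.

### 4.5 The prefactor

The linearization of (4) gives
$$i\dot K_\eta=H_{vv}+H_{vu}K_\eta+K_\eta H_{uv}+K_\eta H_{uu}K_\eta,\qquad K_\eta(0)=0 .$$
For small $\eta$, section 3.1 shows that $K_\eta$ is symmetric, with norm uniformly below 1. The second derivatives of $H$ are Hilbert–Schmidt, so this equation also bounds the Hilbert–Schmidt norm of $K_\eta$. The Gaussian state
$$\chi^G=c_\eta\exp\big(\tfrac12a^\dagger\cdot K_\eta a^\dagger\big)|0\rangle$$
therefore has bounded $\|\chi^G\|_s$ for some $s>0$. Substitution shows that $i\dot\chi^G=L_2\chi^G$.

Split $\chi$ into its parts with even and odd $N$, and apply Duhamel's formula for the generator $\Pi L_2\Pi$, using (19). Each $L_n$ is bounded from $\|\cdot\|_s$ to $\|\cdot\|_{s/2}$. The odd part is driven by $\Pi(gL_3\chi_{\rm even}+g^2L_4\chi_{\rm odd})$, so it is $O(g)$ in a weighted norm. The difference $\chi_{\rm even}-\Pi\chi^G$ is driven by
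$$\Pi\big(gL_3\chi_{\rm odd}+g^2L_4\chi_{\rm even}-L_2(1-\Pi)\chi^G\big),$$
so it is $O(g^2)$. These steps reduce the weight $s$ only finitely many times, and one choice of $\varepsilon$ suffices for all of them.

Since $\Gamma(z)$ conserves $N$, we obtain $\langle\chi_2,\Gamma(z)\chi_1\rangle=\langle\chi_2^G,\Gamma(z)\chi_1^G\rangle+O(g^2)$. This Gaussian overlap is $\mathcal D[z]$, and the bounds on $K_i$ bound $|\ln\mathcal D|$. This proves eq. (15).

## 5 The AGK threshold

### 5.1 Results

For $\delta>0$, let $\mathcal O_\delta$ be the set of points of the open unit disc at distance less than $\delta$ from the segment $[0,1]$. It is convex, and it is the whole disc for $\delta\ge1$. In this section, $z$ is a constant.

We call a source, or a pair $(\Phi_0,\alpha)$, *$\delta$-regular* if $W(z)$ continues analytically from $z=1$ to $\mathcal O_\delta$ with ${\rm Re}\,W\le0$. Because $|\mathcal F|\le1$, this is necessary for the leading order formula of [2] to describe $\mathcal F$ on $\mathcal O_\delta$.

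Fix a source $j$, with its $\Phi_0$, $k$ and $R_*$. The following statements hold.

(i) *In both models, if $\|\alpha\|<(1-k)^2R_*/64$, then $W$ is analytic in a disc of radius greater than 1, and ${\rm Re}\,W\le0$ for $|z|\le1$. The tree level series (2) converges geometrically.*

(ii) *In both models, for every $R>R_*$ and every $\delta>0$, there is a nonempty open set of sources with $\|\alpha\|<R$ that are not $\delta$-regular. It contains sources that differ from $j$ only by a pulse (14) at an arbitrarily late time.*

(iii) *In model II, if $\|\alpha\|\le\varepsilon/2$, with $\varepsilon$ as in section 4.1, the exact series (2) converges absolutely on $|z|\le1$ for all small $g$.*

(iv) *In model II, let a source fail to be $\delta$-regular. Then there are a compact set $\mathcal K\subset\mathcal O_\delta$ and $c>0$ such that the exact $\mathcal F$ has at least $c/g^2$ zeros in $\mathcal K$ for all small $g$.*

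In (ii), "open" refers to uniformly small changes of the source within a fixed compact region. In (iv), zeros are counted with multiplicity.

At fixed $\Phi_0$, let $n_c$ be the infimum of $\|\alpha\|^2/g^2$ over the $\alpha$ that are not $\delta$-regular. The proofs of (i) and (ii) give, for every $\delta$,
$$\frac{(1-k)^4}{64^2}\,\frac{R_*^2}{g^2}\;\le\;n_c\;\le\;\frac{R_*^2}{g^2}.\tag{23}$$
Thus $n_c$ is infinite only when $S$ is exactly quadratic.

### 5.2 Convergence below the threshold

We first prove (i). On a Hilbert space, a symmetric multilinear form has the same norm as its restriction to the diagonal [15]. With $x=\|w\|/R_*\le1/16$, eq. (12) therefore gives
$$\|\nabla^2S(w)-K\|\le\sum_{n\ge3}n(n-1)x^{n-2}=\frac{2}{(1-x)^3}-2\le8x .$$
If $R_*=\infty$, any finite number may be used in its place.

The series (7) thus continues $S$ to the ball of radius $\rho=(1-k)R_*/16$, where $\|\nabla^2S\|\le(1+k)/2$. The hypothesis of (i) reads $2\|\alpha\|+(1+k)\rho/2<\rho$. Consequently the right sides of (10) define a contraction of the product of two such balls, for all $z$ in a disc of radius greater than 1. Its fixed point, and hence $W$, is analytic in that disc.

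To determine the sign of ${\rm Re}\,W$, consider $E(w)=\frac12\|w\|^2+{\rm Re}\,S(w)$. On the ball, $E$ is convex and $E(w)\le\|w\|^2$. Put $q=\nabla S(w)$, and compare $E$ at the point $(w+\bar q)/2$ with its tangent plane at $w$. This gives
$${\rm Re}\,S(w)\le\tfrac14\|w\|^2-\tfrac14\|q\|^2+\tfrac12{\rm Re}\,q\cdot w .\tag{24}$$

Now let $|z|=1$, and set $\mu=(z-1)\bar\alpha$, $w_1=w$, $w_2=\bar y$ and $q_i=\nabla S(w_i)$. Eqs. (10) read $z\bar q_2=w_1-\mu$ and $\bar z\bar w_2=q_1-\bar\mu$. We add the inequalities (24) for $w_1$ and $w_2$, and eliminate $w_2$ and $q_2$:
$${\rm Re}\,S(w_1)+{\rm Re}\,S(w_2)\le\tfrac12\|\mu\|^2+{\rm Re}\,q_1\cdot(w_1-\mu).$$
By (11), the left side minus the right side is ${\rm Re}\,W$. So ${\rm Re}\,W\le0$ on the unit circle, and inside it by the maximum principle. This proves (i).

Under the hypothesis of (iii), eq. (15) applies on the whole closed disc. For small $g$ it excludes zeros there, and (iii) follows from section 2(a). In particular, (iii) covers all sufficiently small multiples of a given source, in a range independent of $g$.

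### 5.3 Breakdown above the threshold

The idea behind (ii) comes from Hudson's theorem [16]: an entire function without zeros, and with the growth allowed by unitarity, must be a Gaussian. Here we need a version for a bounded range of amplitudes. We must also carry information from $z=1$ to $z=0$.

Since $R>R_*$, there are $n\ge3$ and a unit vector $e$ with $|S_n(e)|R^{n-2}>1$. Keep $\Phi_0$ fixed and take $\bar\alpha=-\zeta e$. Suppose that all these pairs with $|\zeta|<R$ are $\delta$-regular, and define
$$h(\zeta)=|\zeta|^2+{\rm Re}\,W(z=0;\zeta).$$
Regularity gives $h\le R^2$. For small $\zeta$, section 5.2 lets us set $z=0$ in (10) and (11), so that
$$h(\zeta)=2\,{\rm Re}\,S(\zeta e).\tag{25}$$

We now show that $h$ is real analytic in the whole disc $|\zeta|<R$, following Bernstein's argument for separately analytic functions. Write $\bar\alpha=-(x_1+ix_2)e$ and $\alpha=-(x_1-ix_2)\bar e$, and allow $x=(x_1,x_2)$ to be complex, with $|x|<2R$. For $z$ in a fixed small disc around 1, eqs. (10) define a contraction. Hence $W$ is bounded and holomorphic in $(z,x)$ there.

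Choose a point $z_1\in\mathcal O_\delta$ in that disc. Let $\tau$ map $\mathcal O_\delta$ conformally onto the unit disc, with $\tau(z_1)=0$, and expand
$$W(z;x)=\sum_{l\ge0}W_l(x)\,\tau(z)^l .$$
The coefficients are holomorphic in $x$ and obey two bounds.

* For complex $x$, Cauchy's estimates give $|W_l(x)|\le CQ^l$ for some $Q>1$.
* For real $x$ with $|x|<R$, we have ${\rm Re}\,W\le0$ on the whole $\tau$ disc. Carathéodory's inequality gives $|W_l(x)|\le2|W_0(x)|\le C$.

Fix a real point with $|x|<R$ and a number $\vartheta>0$. Apply the two-constants theorem to the subharmonic function $\ln|W_l|$ on small half-discs, first in $x_1$ and then in $x_2$. It gives $|W_l(x)|\le CQ^{\vartheta l}$ on a complex neighbourhood of the point, independent of $l$. Choose $\vartheta$ so that $Q^\vartheta|\tau(0)|<1$. The series for $W(0;x)$ converges uniformly on this neighbourhood, so $h$ is real analytic.

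By (25), the Laplacian of $h$ vanishes near $\zeta=0$. By analyticity it vanishes on the whole disc. Therefore $S(\zeta e)$ continues to a holomorphic function on $|\zeta|<R$, which vanishes at the origin and has real part at most $R^2/2$. Carathéodory's inequality then gives $|S_n(e)|R^n\le R^2$, contrary to our choice of $n$ and $e$. Some pair $(\Phi_0,\alpha)$ with $\|\alpha\|<R$ is thus not $\delta$-regular.

Finally, the $\delta$-regular pairs form a closed set. Along a convergent sequence of such pairs, the functions $W$ converge near $z=1$ by section 3. Their real parts are nonpositive on $\mathcal O_\delta$, so by Montel's theorem the limit continues to $\mathcal O_\delta$ with the same property.

The pair found above therefore has a neighbourhood with no $\delta$-regular pair. By section 3.4, this neighbourhood contains actual sources obtained from $j$ by a late pulse. Since $(\Phi_0,\alpha)$ depends continuously on the source, (ii) follows.

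### 5.4 Zeros of the exact generating function

Suppose that the conclusion of (iv) is false, and exhaust $\mathcal O_\delta$ by compact sets $\mathcal K_l$. There is then a sequence $g_l\to0$ for which $\mathcal F$ has fewer than $1/(lg_l^2)$ zeros in $\mathcal K_l$.

The functions $g_l^2\ln|\mathcal F|$ are subharmonic and nonpositive. By (15), they converge to ${\rm Re}\,W$ on the part of $\mathcal O_\delta$ close to 1, so they do not tend to $-\infty$. The compactness theorem for subharmonic functions [17] gives a subsequence that converges in $L^1_{\rm loc}(\mathcal O_\delta)$.

The Laplacian of $g_l^2\ln|\mathcal F|$ is $2\pi g_l^2$ times the counting measure of the zeros. It tends to zero on every compact set. The limit is therefore harmonic, nonpositive, and equal to ${\rm Re}\,W$ near 1. As $\mathcal O_\delta$ is simply connected, it is the real part of an analytic continuation of $W$. The source is then $\delta$-regular, a contradiction. This proves (iv).

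Combining (ii), (iv) and section 2(b), we obtain in model II *an open set of sources, independent of $g$, for which the AGK expansion fails at all small $g$*. Whenever the $b_r$ exist, they grow exponentially along a subsequence and take both signs infinitely often. Even the weight $\mathcal R_{1,0}$ of a single cut subdiagram is then a divergent series. One may assign it the value $-\ln P_0$ by analytic continuation, but it no longer counts independently produced clusters.

## 6 Further developments

### 6.1 Survival probabilities

Let $\Omega(p)$ be 1 on an allowed region of phase space and 0 on the complementary gap. The probability that the gap stays empty is $\mathcal F[\Omega]$. It appears in [2] as an undetermined integration constant.

Put $\alpha_{\rm gap}=(1-\Omega)\alpha$. Eqs. (9) and (11) give the exponent whenever $\|\alpha_{\rm gap}\|\le\varepsilon$. In model II, eq. (15) gives the probability itself with relative error $O(g^2)$. Only the classical yield in the gap needs to be small, and it may still be of order $1/g^2$.

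Keeping the quadratic part of $S$ in (10) and (11), we find
$$W[\Omega]=-\|\alpha_{\rm gap}\|^2-{\rm Re}\,\bar\alpha_{\rm gap}\cdot Kw+O(\|\alpha_{\rm gap}\|^3),\qquad w-\Omega\,\overline{Kw}=-\bar\alpha_{\rm gap}.$$
The first term is the Poisson estimate. The second is also quadratic in $\alpha_{\rm gap}$, and it is determined by retarded fluctuations alone.

### 6.2 Gauge theories and open questions

Our results concern scalar fields with a fixed source, and in 3+1 dimensions they are tree level statements. The proof of (ii) uses the freedom to add the pulse (14), which is not a current of the light-cone form used in the CGC. We have therefore not shown that a particular nuclear collision lies in the divergent regime. Nor have we studied the average over color sources.

The open set in (ii) may depend on $\delta$. Whether the zeros pinch the segment $[0,1]$ for one fixed source, as they would at a Lee–Yang transition, remains open.

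## 7 Conclusions

Near $z=1$, the boundary value problem of Gelis and Venugopalan can be solved with retarded solutions only, for sources of any strength. In two-dimensional $\phi^4$ theory, its solution and one determinant give the exact generating function with relative error $O(g^2)$.

The continuation to the whole unit disc, on which the AGK relations rest, has a threshold. At tree level it holds below the multiplicity $n_c$, which eq. (23) bounds from both sides in terms of tree amplitudes, and it fails for an open set of sources above it. In the exact two-dimensional theory, this failure produces at least $c/g^2$ zeros inside the disc, and the series of cut diagrams diverges. The retarded formula for the average multiplicity involves only $z=1$ and is unaffected.
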